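\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newtheorem{pty}{Property}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\title{Symbol Extension in Regenerating Codes with $d=k+1$: A Nearly Tight Bound and Exact Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum storage regenerating~(MSR) code spreads a file over $n$ nodes, $\alpha$ symbols to a node, so that any $k$ nodes determine the file and a lost node can be rebuilt from $d$ others with the least possible download. Exact repair forces interference alignment, and alignment forces $\alpha$ to grow with $k$. For $d=k+1$, the case that covers codes with two parity nodes, the best constructions reach $k=3\log_2\alpha$, while the best published converse allows $k$ to be about $4.82\log_2\alpha$. Alrabiah and Guruswami conjectured that the constructions are optimal up to an additive constant.

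We prove three results. (a)~Every linear MSR code with $d=k+1$, over any field, has $k<1+(3+\frac19)\log_2\alpha$. With two parity nodes, the least possible $\alpha$ therefore grows exponentially in $k$ with a base between $1.249$ and $1.260$. (b)~For $\alpha=2^t\le 512$, the largest family of subspaces meeting the alignment conditions has exactly $3t$ members, the number in the constructions. This was known only for $\alpha\le4$. (c)~For every $d$, the overlaps among the repair subspaces obey a Hamming-type inequality, which the subspaces of Wang, Tamo and Bruck meet with equality. The term $\frac19\log_2\alpha$ is what remains of the conjecture for $d=k+1$, and we do not remove it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose a file of $B$ symbols from a field $\F$ is stored on $n$ nodes, each holding $\alpha$ symbols, and that any $k$ of the nodes must suffice to recover it. Storage is smallest when $B=k\alpha$, that is, when the code is maximum distance separable~(MDS). Nodes fail from time to time. In the model of Dimakis et al.~\cite{Dimakis}, a lost node is rebuilt by contacting $d\ge k$ surviving nodes, called helpers, and downloading $\beta$ symbols from each. We write
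\[
r=d-k+1 .
\]
The cut-set bound of~\cite{Dimakis} says that an MDS code needs $\beta\ge\alpha/r$. A code with
\begin{equation}\label{eq:msr}
B=k\alpha,\qquad \alpha=r\beta
\end{equation}
is a minimum storage regenerating~(MSR) code. Any MDS code satisfies~\eqref{eq:msr} when $r=1$, so we take $r\ge2$. The first case, $r=2$ or $d=k+1$, is the main subject of this paper. It includes every MSR code with two parity nodes, the redundancy used in RAID-6.

\subsection{The Size of the Parameter $\alpha$}

Equation~\eqref{eq:msr} fixes the ratio of $\alpha$ to $\beta$ but not their size. The number $\alpha$, known as the sub-packetization, counts the pieces into which a node is cut, and one would like it to be small. Shah, Rashmi, Kumar and Ramchandran~\cite{Shah} showed that it cannot always be as small as~\eqref{eq:msr} permits. They proved that exact repair requires interference alignment, and deduced that no linear MSR code has $\beta=1$ when $d<2k-3$. Codes of high rate thus need symbol extension, meaning $\beta>1$, and the question becomes how much of it they need.

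Wang, Tamo and Bruck~\cite{WTB} constructed codes with $k=(r+1)\log_r\alpha$. Alrabiah and Guruswami~\cite{AG} proved that every linear MSR code satisfies
\begin{equation}\label{eq:AG}
\alpha^2\ \ge\ \left(\frac{r^2}{r^2-r+1}\right)^{k-1},
\end{equation}
and conjectured that the truth is
\begin{equation}\label{eq:conj}
k\ \le\ (r+1)\log_r\alpha+O(1).
\end{equation}
For $r=2$, the bound~\eqref{eq:AG} asks for $\alpha\ge1.154^{\,k-1}$, while the construction uses about $1.260^{\,k}$.

\subsection{Additional Terminology}

\subsubsection{Linear Exact Repair}
Throughout the paper, encoding and repair are linear over $\F$, and a rebuilt node must hold the same symbols as the node it replaces. Our bounds use only the repair of the $k$ systematic nodes, those that store the file in uncoded form. They apply all the more to codes that repair every node.

\subsubsection{Common Repair Subspaces}
A helper passes $\beta$ linear combinations of its $\alpha$ symbols. Their coefficient vectors span a subspace of $\F^\alpha$, its \emph{repair subspace} for the failed node. We say that a code has \emph{common repair subspaces} if, for each failed systematic node, all the helping parity nodes use the same subspace. The codes of~\cite{WTB} are of this kind. We assume it only where we say so.

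\subsection{Results of the Present Paper}

We obtain the following.
\begin{itemize}
\item A bound for $d=k+1$ that is close to the best construction (Theorem~\ref{thm:main} and Corollary~\ref{cor:two}). For any field and any $n$, a linear MSR code with $d=k+1$ has
\[
\alpha^2\ \ge\ \left(\frac{\sqrt{17}-1}{2}\right)^{k-1},\qquad\text{and hence}\qquad k\ <\ 1+\left(3+\tfrac19\right)\log_2\alpha .
\]
The coefficient of $\log_2\alpha$ was known to lie between $3$ and $4.82$. This removes more than $93\%$ of that interval.
\item Exact limits for $\alpha=2^t\le512$ (Theorem~\ref{thm:exact}). With two parity nodes and common repair subspaces, the largest possible $k$ is exactly $3t$. Without the assumption on the subspaces, it is $3t$ or $3t+1$. Table~\ref{tab} lists the values.
\item A Hamming-type inequality, valid for every $r$, on the sets of nodes whose repair subspaces overlap (Corollary~\ref{cor:hamming}). Its first two terms give the non-existence theorem of~\cite{Shah}. The subspaces of~\cite{WTB} meet it with equality for every $r$ and every $\alpha=r^t$.
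\end{itemize}

\begin{table}[h]
\centering
\caption{The largest number $k$ of systematic nodes when $d=k+1$}\label{tab}
\begin{tabular}{|l|ccccccccc|}
\hline
$\alpha$ & 2&4&8&16&32&64&128&256&512\\
\hline
Upper bound from~\eqref{eq:AG} & 5&10&15&20&25&29&34&39&44\\
Upper bound of this paper & 4&7&10&13&16&19&22&25&28\\
The same, with common repair subspaces & 3&6&9&12&15&18&21&24&27\\
Construction of~\cite{WTB} & 3&6&9&12&15&18&21&24&27\\
\hline
\end{tabular}
\end{table}

We do not prove the conjecture~\eqref{eq:conj}. For $r=2$ our bound exceeds it by $\frac19\log_2\alpha$. For $r\ge3$ our argument improves on~\eqref{eq:AG} but stays well short of~\eqref{eq:conj}.

Section~\ref{sec:prior} reviews earlier work, and Section~\ref{sec:setting} fixes notation. Section~\ref{sec:ia} turns interference alignment into a statement about families of subspaces and gives an example. The bounds are proved in Section~\ref{sec:nonexist}, and the exact limits in Section~\ref{sec:exact}. Section~\ref{sec:conc} concludes.

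\section{Prior Work}\label{sec:prior}

Regenerating codes and the cut-set bound are due to~\cite{Dimakis}. Explicit MSR codes with $\beta=1$ appear in~\cite{Shah} for $d=n-1\ge2k-1$, with repair of the systematic nodes, and in~\cite{PM} for all $d\ge2k-2$. At higher rates, the cut-set bound is approached as $\beta\to\infty$ in~\cite{Cadambe}, and it is met with finite $\alpha$ by the zigzag codes of~\cite{Zigzag}.

The codes of~\cite{WTB} repair $k=(r+1)\log_r\alpha$ systematic nodes. Codes that repair all nodes with $\alpha=r^{\lceil n/(r+1)\rceil}$ are given in~\cite{WLHY} for $d=k+1$, and in~\cite{LWHY} for every $d$. The constructions of~\cite{DW,WangMa} have a sub-packetization that does not depend on $n$. For two parity nodes and large $k$, they need a larger $\alpha$ than~\cite{WLHY}.

Converse results for general $\beta$ start with Tamo, Wang and Bruck~\cite{TWB}. They reduced the problem to one about families of subspaces, and bounded the dimension of an intersection of repair subspaces. Goparaju, Tamo and Calderbank~\cite{GTC} obtained $k=O(r\log^2\alpha)$ by showing that certain products of encoding matrices are linearly independent. Alrabiah and Guruswami~\cite{AG} proved~\eqref{eq:AG} by studying the matrices that preserve some of the repair subspaces. They showed that the dimension of this space of matrices falls by a constant factor with each subspace added. To our knowledge, theirs is the best published bound for general linear codes. Ihringer~\cite{Ihringer} used finite geometry to show that for $r=2$ and $\alpha=4$ a family has at most six members, and he classified the families of that size.

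Tight bounds are known for helpers that pass stored symbols without combining them~\cite{TWB,Balaji}. Those bounds do not extend to general codes, since the codes of~\cite{WTB} exceed them. Other recent converses concern Reed--Solomon codes~\cite{Fang}, or the repair bandwidth of MDS codes whose sub-packetization is prescribed~\cite{LiuWu,ZhangLiHu}.

Several ingredients below come from this literature. Properties~\ref{pty:nonsing} and~\ref{pty:ia} are from~\cite{Shah}, and Theorem~\ref{thm:reduction} and Property~\ref{pty:dim} are from~\cite{TWB}. We include their short proofs. The spaces of matrices that we count are those of~\cite{AG}, and Property~\ref{pty:upper} refines the count made there. The idea of producing independent matrices by multiplication, used in Property~\ref{pty:lower}, goes back to~\cite{GTC}. Our contribution is to bound the same dimension from above and from below in terms of one pattern of overlaps, and then to eliminate that pattern.

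\section{Setting and Notation}\label{sec:setting}

Let $V=\F^\alpha$, regarded as a space of column vectors, and let $[K]=\{1,\ldots,K\}$. For a matrix $A$ and a subspace $U$, the image of $U$ under $A$ is written $AU$.

Consider a linear $[n,k,d]$ MSR code. The contents of any $k$ nodes are an invertible linear function of the file, so we may take the first $k$ nodes to be systematic. Node $i\in[k]$ stores $\underline{u}_i^{\,\mathsf T}$, where $\underline{u}_1,\ldots,\underline{u}_k\in V$ are arbitrary. We keep $r$ of the parity nodes and ignore any others. Parity node $m\in[r]$ stores
\[
\underline{c}_m^{\,\mathsf T}=\sum_{i=1}^k\underline{u}_i^{\,\mathsf T}G^{(m)}_i ,
\]
where each $G^{(m)}_i$ is an $(\alpha\times\alpha)$ matrix.

When systematic node $\ell$ fails, we take as helpers the other $k-1$ systematic nodes and the $r$ parity nodes, $d$ nodes in all. Parity node $m$ passes $\underline{c}_m^{\,\mathsf T}\Theta^{(m,\ell)}$, and systematic node $i\ne\ell$ passes $\underline{u}_i^{\,\mathsf T}\Xi^{(i,\ell)}$. Here $\Theta^{(m,\ell)}$ and $\Xi^{(i,\ell)}$ are $(\alpha\times\beta)$ matrices. The repair subspaces are
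\[
\cS^{(m,\ell)}=\text{colspace}\big[\Theta^{(m,\ell)}\big],\qquad
\cR^{(i,\ell)}=\text{colspace}\big[\Xi^{(i,\ell)}\big].
\]

\section{Interference Alignment and Families of Subspaces}\label{sec:ia}

\subsection{The Alignment Conditions}

\begin{pty}[Non-singular Components~\cite{Shah}]\label{pty:nonsing}
Every $G^{(m)}_i$ is non-singular.
\end{pty}
\begin{IEEEproof}
Parity node $m$ and the systematic nodes other than $i$ form a set of $k$ nodes, so they determine $\underline{u}_i$. All they reveal about $\underline{u}_i$ is $\underline{u}_i^{\,\mathsf T}G^{(m)}_i$.
\end{IEEEproof}

\begin{pty}[Interference Alignment~\cite{Shah}]\label{pty:ia}
All repair subspaces have dimension $\beta$. For each $\ell\in[k]$,
\begin{align}
\bigoplus_{m=1}^r G^{(m)}_\ell\,\cS^{(m,\ell)}&=V,\label{eq:desired}\\
G^{(m)}_i\,\cS^{(m,\ell)}&=\cR^{(i,\ell)}\qquad\text{for all } i\ne\ell \text{ and } m\in[r].\label{eq:aligned}
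\end{align}
\end{pty}
\begin{IEEEproof}
Let $E_i=\big[G^{(1)}_i\Theta^{(1,\ell)}\ \cdots\ G^{(r)}_i\Theta^{(r,\ell)}\big]$, a square matrix since $r\beta=\alpha$. Together, the parity nodes pass $\sum_i\underline{u}_i^{\,\mathsf T}E_i$. Repair is linear, so there are matrices $D$ and $D_i$ such that, for every file,
\[
\underline{u}_\ell^{\,\mathsf T}=\Big(\sum_{i=1}^k\underline{u}_i^{\,\mathsf T}E_i\Big)D+\sum_{i\ne\ell}\underline{u}_i^{\,\mathsf T}\Xi^{(i,\ell)}D_i .
\]
Comparing coefficients of $\underline{u}_\ell$ gives $E_\ell D=I$. Thus $E_\ell$ and $D$ are non-singular, which proves~\eqref{eq:desired} and shows that $\dim\cS^{(m,\ell)}=\beta$. For $i\ne\ell$ we get $E_i=-\Xi^{(i,\ell)}D_iD^{-1}$, so that $G^{(m)}_i\cS^{(m,\ell)}\subseteq\cR^{(i,\ell)}$. The left side has dimension $\beta$ by Property~\ref{pty:nonsing}, and the right side has dimension at most $\beta$. Hence they are equal.
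\end{IEEEproof}

\subsection{MSR Subspace Families}

We use the following terminology from~\cite{AG}.

\begin{defn}[MSR Subspace Family]
Subspaces $H_1,\ldots,H_K$ of $V$ form an \emph{$(\alpha,r)$ MSR subspace family} if there are non-singular matrices $\Phi_{i,m}$, for $i\in[K]$ and $m\in[r]$, such that $\Phi_{i,1}=I$ and
\begin{align}
\bigoplus_{m=1}^r\Phi_{i,m}H_i&=V\qquad\text{for all } i,\label{eq:spread}\\
\Phi_{i,m}H_\ell&=H_\ell\qquad\text{for all } \ell\ne i \text{ and } m\in[r].\label{eq:fix}
\end{align}
\end{defn}

\begin{thm}[\cite{TWB}]\label{thm:reduction}
A linear MSR code yields an $(\alpha,r)$ MSR subspace family with $K=k-1$ members. If the code has common repair subspaces, it yields one with $K=k$ members.
\end{thm}
\begin{IEEEproof}
For $i,\ell\in[k-1]$, put
\[
H_\ell=\cR^{(k,\ell)},\qquad
\Phi_{i,m}=G^{(1)}_k\big(G^{(1)}_i\big)^{-1}G^{(m)}_i\big(G^{(m)}_k\big)^{-1}.
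\]
Then $\Phi_{i,1}=I$. If $\ell\ne i$, then by~\eqref{eq:aligned} the four factors, applied from right to left, carry $H_\ell$ to $\cS^{(m,\ell)}$, to $\cR^{(i,\ell)}$, to $\cS^{(1,\ell)}$, and back to $H_\ell$. This is~\eqref{eq:fix}. For $\ell=i$ we have
\[
\Phi_{i,m}H_i=G^{(1)}_k\big(G^{(1)}_i\big)^{-1}\,G^{(m)}_i\cS^{(m,i)},
\]
and~\eqref{eq:spread} follows from~\eqref{eq:desired}.

With common repair subspaces, put $H_\ell=\cS^{(1,\ell)}=\cdots=\cS^{(r,\ell)}$ and $\Phi_{i,m}=\big(G^{(1)}_i\big)^{-1}G^{(m)}_i$ for $i,\ell\in[k]$. Then~\eqref{eq:spread} and~\eqref{eq:fix} follow directly from~\eqref{eq:desired} and~\eqref{eq:aligned}.
\end{IEEEproof}

\subsection{An Example}\label{sec:example}

The following subspaces are those of~\cite{WTB}; see also~\cite{AG}. Let $|\F|>r$. Choose $r+1$ lines $L_0,\ldots,L_r$ in $\F^r$, any $r$ of which span the space. Fix $b$, and take a basis of $\F^r$ with one vector on each line other than $L_b$. Let $\Delta_b$ be diagonal in this basis, with distinct non-zero diagonal entries. It preserves every line other than $L_b$. A vector spanning $L_b$ has no zero coordinate in this basis, so the Vandermonde determinant gives
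\[
L_b\oplus\Delta_bL_b\oplus\cdots\oplus\Delta_b^{r-1}L_b=\F^r .
\]

Now let $V=(\F^r)^{\otimes t}$, so that $\alpha=r^t$. For $a\in[t]$ and $0\le b\le r$, put
\[
H_{(a,b)}=\F^r\otimes\cdots\otimes L_b\otimes\cdots\otimes\F^r,\qquad
\Phi_{(a,b),m}=I\otimes\cdots\otimes\Delta_b^{m-1}\otimes\cdots\otimes I,
\]
with the special factor in position $a$. These satisfy~\eqref{eq:spread} and~\eqref{eq:fix}. We thus have a family with $(r+1)t$ members. A set of its members has a non-zero vector in common exactly when no two of them share the same $a$.

\section{Non-Existence of MSR Codes with Small $\alpha$}\label{sec:nonexist}

In this section $H_1,\ldots,H_K$ is an arbitrary $(\alpha,r)$ MSR subspace family over an arbitrary field.

\subsection{Additional Notation}

For $T\subseteq[K]$, let $H_T=\bigcap_{i\in T}H_i$, with $H_\emptyset=V$. We say that $T$ \emph{overlaps} if $H_T\ne0$, and write $\cO$ for the collection of overlapping sets. In the first family of Theorem~\ref{thm:reduction}, a set $T$ overlaps when some non-zero combination of the symbols of node $k$ is passed for the repair of every node in $T$. For $P\subseteq[K]$, define
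\begin{equation}\label{eq:N}
N(P)=\sum_{T\subseteq P,\ T\in\cO}(r-1)^{|T|}.
\end{equation}
The empty set overlaps, so $N(P)\ge1$. When $r=2$, the quantity $N(P)$ is the number of overlapping subsets of $P$.

For $S\subseteq[K]$, let
\[
\cA_S=\{A\in\F^{\alpha\times\alpha} : AH_\ell\subseteq H_\ell\ \text{ for all }\ell\in S\}.
\]
This is a vector space. It contains $I$ and is closed under products. By~\eqref{eq:fix}, it contains $\Phi_{i,m}$ whenever $i\notin S$. We write $\bar P$ for $[K]\setminus P$, and $S+i$ for $S\cup\{i\}$.

\subsection{Approach}

We split the indices into a set $P$ and its complement $S$, and estimate $\dim\cA_S$ in two ways.
\begin{enumerate}
\item Overlaps inside $P$ make $\cA_S$ large. Each overlapping subset of $P$ contributes its own independent matrices, and we obtain $\dim\cA_S\ge N(P)$.
\item The space $\cA_S$ can be large only if there are many overlaps inside $S$. For $r=2$, each index in $S$ halves the dimension, apart from a correction that is a sum over the overlapping subsets of $S$.
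\item We are free to choose $P$, and we choose it to be as rich in overlaps as possible, after a fixed charge for each of its elements. No subset of $S$ can then be richer than $P$. This bounds the correction in the second step by a multiple of $N(P)$, and $N(P)$ cancels.
\end{enumerate}
As a result, the proof needs no knowledge of which sets overlap.

\subsection{Deduced Properties}

\begin{pty}[Size of an Overlap~\cite{TWB}]\label{pty:dim}
For every $T\subseteq[K]$, we have $\dim H_T\le\alpha\,r^{-|T|}$.
\end{pty}
\begin{IEEEproof}
Let $i\notin T$. The $r$ subspaces $\Phi_{i,m}H_{T+i}$ lie in $H_T$ by~\eqref{eq:fix}, and their sum is direct by~\eqref{eq:spread}. Hence $r\dim H_{T+i}\le\dim H_T$. The claim follows by induction on $|T|$.
\end{IEEEproof}

\begin{pty}[Lower Bound on the Dimension]\label{pty:lower}
For every $P\subseteq[K]$,
\[
\dim\cA_{\bar P}\ \ge\ N(P).
\]
\end{pty}
\begin{IEEEproof}
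For a subspace $U\subseteq V$, let $f_S(U)$ be the dimension of the space of linear maps $U\to V$ obtained by restricting the matrices in $\cA_S$ to $U$. We first show that, for $i\notin S$,
\begin{equation}\label{eq:frec}
f_S(U)\ \ge\ f_{S+i}(U)+(r-1)\,f_{S+i}(U\cap H_i).
\end{equation}

Let $W=U\cap H_i$, $a=f_{S+i}(U)$ and $b=f_{S+i}(W)$. Choose $A_1,\ldots,A_a\in\cA_{S+i}$ whose restrictions to $U$ are linearly independent. Choose $C_1,\ldots,C_b\in\cA_{S+i}$ whose restrictions to $W$ are linearly independent. The $a+(r-1)b$ matrices
\[
A_x\quad(x\in[a]),\qquad\quad \Phi_{i,m}C_y\quad(2\le m\le r,\ y\in[b])
\]
all lie in $\cA_S$. Suppose that a linear combination of them vanishes on $U$. Write it as
\[
A+\sum_{m=2}^r\Phi_{i,m}C^{(m)},
\]
where $A$ is a combination of the $A_x$ and each $C^{(m)}$ is a combination of the $C_y$. Let $\underline{w}\in W$. Since $A$ and the $C^{(m)}$ preserve $H_i$, we have $A\underline{w}\in H_i=\Phi_{i,1}H_i$ and $\Phi_{i,m}C^{(m)}\underline{w}\in\Phi_{i,m}H_i$. These $r$ vectors sum to zero, so by~\eqref{eq:spread} each of them is zero. Thus every $C^{(m)}$ vanishes on $W$, and all of its coefficients are zero. Then $A$ vanishes on $U$, and its coefficients are zero as well. This proves~\eqref{eq:frec}.

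We now show, by induction on $|P|$, that every subspace $U$ satisfies
\begin{equation}\label{eq:fsum}
f_{\bar P}(U)\ \ge\sum_{T\subseteq P,\ U\cap H_T\ne0}(r-1)^{|T|}.
\end{equation}
For $P=\emptyset$, this says that $f_{[K]}(U)\ge1$ when $U\ne0$, which holds because $I\in\cA_{[K]}$. Otherwise pick $i\in P$ and apply~\eqref{eq:frec} with $S=\bar P$. The set $S+i$ is the complement of $P\setminus\{i\}$, so the induction hypothesis applies to both terms on the right. The first term accounts for the sets $T$ in~\eqref{eq:fsum} that omit $i$. The second accounts for those that contain $i$. Taking $U=V$ in~\eqref{eq:fsum} completes the proof.
\end{IEEEproof}

The case $P=[K]$ has the form of the Hamming bound over an alphabet of size $r$.

\begin{cor}\label{cor:hamming}
Every $(\alpha,r)$ MSR subspace family satisfies
\begin{equation}\label{eq:hamming}
\sum_{T\in\cO}(r-1)^{|T|}\ \le\ \alpha^2 .
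\end{equation}
The families of Section~\ref{sec:example} attain equality.
\end{cor}
\begin{IEEEproof}
The inequality is Property~\ref{pty:lower} together with $\dim\cA_\emptyset=\alpha^2$. In the example, an overlapping set takes at most one of the $r+1$ members in each of the $t$ positions. The left side is therefore $\big(1+(r+1)(r-1)\big)^t=r^{2t}$.
\end{IEEEproof}

\begin{note}
Let $\beta=1$, so that $\alpha=r$. Keeping only the sets with $|T|\le1$ in~\eqref{eq:hamming} gives $1+(k-1)(r-1)\le r^2$. This says $k\le r+2$, or $d\ge2k-3$, which is the non-existence theorem of~\cite{Shah}.
\end{note}

The proof of Property~\ref{pty:lower} multiplied by the $\Phi_{i,m}$ on the left. Multiplying on the right gives a bound in the other direction.

\begin{pty}[Upper Bound on the Dimension]\label{pty:upper}
For every $S\subseteq[K]$,
\begin{equation}\label{eq:upper}
\dim\cA_S\ \le\ \alpha^2\left(\frac{r-1}{r}\right)^{|S|}\sum_{T\subseteq S,\ T\in\cO}\left(\frac1{r(r-1)}\right)^{|T|}.
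\end{equation}
\end{pty}
\begin{IEEEproof}
For a subspace $Z\subseteq V$, let $h_S(Z)$ be the dimension of $\{A\in\cA_S: AV\subseteq Z\}$. We first show that, for $i\notin S$,
\begin{equation}\label{eq:hrec}
r\,h_{S+i}(Z)\ \le\ (r-1)\,h_S(Z)+h_S(Z\cap H_i).
\end{equation}

Let $\cY=\{A\in\cA_S: AV\subseteq Z\}$, and for $m\in[r]$ let
\[
\cY_m=\{A\in\cY: A\,\Phi_{i,m}H_i\subseteq H_i\}.
\]
Since $\Phi_{i,1}=I$, we have $\dim\cY_1=h_{S+i}(Z)$. The matrix $\Phi_{i,m}$ is non-singular and lies in $\cA_S$. Hence $A\mapsto A\Phi_{i,m}$ is an injective linear map from $\cY$ to itself, and so a bijection. The preimage of $\cY_1$ under it is $\cY_m$. Every $\cY_m$ therefore has codimension $h_S(Z)-h_{S+i}(Z)$ in $\cY$.

By~\eqref{eq:spread}, a matrix $A\in\cY$ lies in all the $\cY_m$ exactly when $AV\subseteq H_i$. So $\bigcap_m\cY_m$ has dimension $h_S(Z\cap H_i)$. The codimension of an intersection is at most the sum of the codimensions, which gives
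\[
h_S(Z)-h_S(Z\cap H_i)\ \le\ r\big(h_S(Z)-h_{S+i}(Z)\big).
\]
This is~\eqref{eq:hrec}.

Next, $h_\emptyset(Z)=\alpha\dim Z$. Induction on $|S|$, using~\eqref{eq:hrec}, now shows that every subspace $Z$ satisfies
\[
r^{|S|}\,h_S(Z)\ \le\ \alpha\sum_{T\subseteq S}(r-1)^{|S|-|T|}\dim(Z\cap H_T).
\]
Here the first term on the right of~\eqref{eq:hrec} produces the sets $T$ that omit $i$, and the second produces those that contain $i$. Take $Z=V$. Sets that do not overlap contribute nothing, and Property~\ref{pty:dim} bounds the others. The result is~\eqref{eq:upper}.
\end{IEEEproof}

\begin{note}
If we let the sum in~\eqref{eq:upper} run over all subsets of $S$, the right side becomes $\alpha^2\big((r^2-r+1)/r^2\big)^{|S|}$. With $S=[K]$ and $\dim\cA_{[K]}\ge1$, this is the bound~\eqref{eq:AG}. That estimate treats every set as overlapping, whereas Property~\ref{pty:lower} shows that overlaps carry a cost of their own.
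\end{note}

\subsection{Proof of Non-existence}

A small case shows how the two bounds work together. Let $r=2$ and $\alpha=4$, and suppose that $K=7$. By Property~\ref{pty:dim}, no set of three indices overlaps. If no pair overlaps either, take $P=\emptyset$. Properties~\ref{pty:lower} and~\ref{pty:upper} give
\[
1\ \le\ \dim\cA_{[7]}\ \le\ 16\cdot2^{-7}\left(1+\tfrac72\right)=\tfrac9{16}.
\]
If some pair overlaps, take $P$ to be that pair. Then $N(P)=4$, and $\bar P$ has five elements and ten pairs, so
\[
4\ \le\ \dim\cA_{\bar P}\ \le\ 16\cdot2^{-5}\left(1+\tfrac52+\tfrac{10}4\right)=3 .
\]
Both cases are impossible, and we recover the bound $K\le6$ of~\cite{Ihringer}. In general, a single maximization replaces the division into cases.

\begin{thm}\label{thm:main}
Let $\rho=\dfrac1{r(r-1)^2}$, and let $z$ be the positive root of
\begin{equation}\label{eq:z}
z\,(1-\rho+\rho z)=\frac r{r-1}.
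\end{equation}
Every $(\alpha,r)$ MSR subspace family with $K$ members, over any field, satisfies $\alpha^2\ge z^K$. Consequently, no linear MSR code exists with $\alpha^2<z^{\,k-1}$.
\end{thm}
\begin{IEEEproof}
Choose $P\subseteq[K]$ to maximize $N(P)\,z^{-|P|}$. Then
\begin{equation}\label{eq:max}
N(Q)\ \le\ N(P)\,z^{|Q|-|P|}\qquad\text{for every }Q\subseteq[K].
\end{equation}
Let $S=\bar P$ and $s=|S|$. Form a random subset $Q$ of $S$ by including each index independently with probability $\rho$. This is possible since $0<\rho\le\frac12$. A given set $T\subseteq S$ lies in $Q$ with probability $\rho^{|T|}$. From~\eqref{eq:N},
\[
\mathbb{E}\,N(Q)=\sum_{T\subseteq S,\ T\in\cO}\big((r-1)\rho\big)^{|T|}=\sum_{T\subseteq S,\ T\in\cO}\left(\frac1{r(r-1)}\right)^{|T|},
\]
which is the sum in~\eqref{eq:upper}. On the other hand,~\eqref{eq:max} gives
\[
\mathbb{E}\,N(Q)\ \le\ N(P)\,z^{-|P|}\,\mathbb{E}\,z^{|Q|}\ =\ N(P)\,z^{-|P|}\,(1-\rho+\rho z)^s .
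\]
Combining this with Properties~\ref{pty:lower} and~\ref{pty:upper}, we obtain
\[
N(P)\ \le\ \dim\cA_S\ \le\ \alpha^2\,N(P)\,z^{-|P|}\left(\frac{r-1}{r}\,(1-\rho+\rho z)\right)^{s}.
\]
By~\eqref{eq:z}, the last factor equals $z^{-s}$. Since $N(P)\ge1$ and $|P|+s=K$, it follows that $\alpha^2\ge z^K$. The statement about codes follows from Theorem~\ref{thm:reduction}.
\end{IEEEproof}

\begin{cor}\label{cor:two}
An $(\alpha,2)$ MSR subspace family has fewer than $\frac{28}9\log_2\alpha$ members. A linear MSR code with $d=k+1$ satisfies
\[
\alpha\ \ge\ \left(\frac{\sqrt{17}-1}2\right)^{(k-1)/2}\ \ge\ 1.249^{\,k-1}
\qquad\text{and}\qquad
k\ <\ 1+\frac{28}9\log_2\alpha .
\]
\end{cor}
\begin{IEEEproof}
For $r=2$ we have $\rho=\frac12$, and~\eqref{eq:z} reads $z^2+z=4$. Hence $z=(\sqrt{17}-1)/2$. Since $1.5615\times2.5615<4$, we have $z>1.5615>1.249^2$. Repeated use of $z^2=4-z$ gives $z^7=181z-260>22.63$, and so $z^{14}>512=2^9$. Theorem~\ref{thm:main} now gives
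\[
K\ \le\ \frac{2\log_2\alpha}{\log_2z}\ <\ \frac{28}9\log_2\alpha .
\]
For a code, take $K=k-1$.
\end{IEEEproof}

The codes of~\cite{WLHY} with $n=k+2$ repair every node and have $\alpha=2^{\lceil(k+2)/3\rceil}$. As $2^{1/3}<1.260$, the least sub-packetization of a linear MSR code with two parity nodes lies between $1.249^{\,k-1}$ and a constant multiple of $1.260^{\,k}$.

\begin{note}
Theorem~\ref{thm:main} improves on~\eqref{eq:AG} for every $r$. Indeed,~\eqref{eq:z} implies $1<z<r/(r-1)\le r$, and therefore
\[
z=\frac{r}{(r-1)(1-\rho+\rho z)}\ >\ \frac{r}{(r-1)(1-\rho+\rho r)}=\frac{r^2}{r^2-r+1}.
\]
Only for $r=2$, however, is $z$ close to the value $r^{2/(r+1)}$ predicted by~\eqref{eq:conj}. There the two numbers are $1.561\ldots$ and $1.587\ldots$.
\end{note}

\section{Exact Limits for $d=k+1$ and $\alpha\le512$}\label{sec:exact}

When $\alpha\le512$, the excess $\frac19\log_2\alpha$ in Corollary~\ref{cor:two} is at most one. Since the number of subspaces is an integer, the bound then meets the construction.

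\begin{thm}\label{thm:exact}
Let $\alpha=2^t$ with $1\le t\le9$.
\begin{enumerate}
\item[(a)] Over every field with more than two elements, the largest $(\alpha,2)$ MSR subspace family has exactly $3t$ members.
\item[(b)] Over every field, a linear MSR code with $d=k+1$ has $k\le3t+1$. If the code has common repair subspaces, then $k\le3t$.
\item[(c)] Over every field with more than $3t\alpha$ elements, there is an MDS code with $k=3t$, two parity nodes and common repair subspaces that repairs each systematic node with $\beta=\alpha/2$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Corollary~\ref{cor:two}, a family has $K<3t+t/9\le3t+1$, and so $K\le3t$. Section~\ref{sec:example} gives a family of this size, which proves~(a). The upper bound holds over every field, so~(b) follows from Theorem~\ref{thm:reduction}.

Part~(c) is, for large fields, the construction of~\cite{WTB}. We give a short derivation from the family in~(a). Put $G^{(1)}_i=I$ and $G^{(2)}_i=\lambda_i\Phi_{i,2}$ for $i\in[3t]$, with scalars $\lambda_i$ to be chosen. Any two erased nodes can be recovered provided that each $\lambda_i$ is non-zero and that $\lambda_i\Phi_{i,2}-\lambda_j\Phi_{j,2}$ is non-singular for $j<i$. Choose the $\lambda_i$ in order. For each $j<i$, the determinant is a polynomial of degree $\alpha$ in $\lambda_i$, so it rules out at most $\alpha$ values. At most $1+(3t-1)\alpha$ values are ruled out in all, and a valid choice remains.

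To repair node $\ell$, let the columns of $\Theta$ be a basis of $H_\ell$, and let every helper multiply its contents by $\Theta$. For $i\ne\ell$, the columns of $G^{(m)}_i\Theta$ lie in $H_\ell$. The interference $\underline{u}_i^{\,\mathsf T}G^{(m)}_i\Theta$ can therefore be computed from $\underline{u}_i^{\,\mathsf T}\Theta$ and subtracted. What is left is $\underline{u}_\ell^{\,\mathsf T}\,[\,\Theta\ \ \lambda_\ell\Phi_{\ell,2}\Theta\,]$, and this matrix is non-singular by~\eqref{eq:spread}.
\end{IEEEproof}

\section{Conclusions}\label{sec:conc}

We have bounded the symbol extension that interference alignment demands of a linear MSR code. The overlaps among the repair subspaces control the dimension of a space of matrices from both sides, and a suitable split of the nodes makes their effect cancel. For $d=k+1$ this gives $k<1+(3+\frac19)\log_2\alpha$, against $3\log_2\alpha$ for the known codes. It also shows that the subspace families of~\cite{WTB} are the largest possible for two parity nodes and every $\alpha=2^t\le512$.

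Two questions remain. The first is to remove the term $\frac19\log_2\alpha$, which would settle the conjecture of~\cite{AG} for $d=k+1$. The second is to obtain a bound of similar accuracy for $r\ge3$. Property~\ref{pty:lower} is already tight on the known families for every $r$, so Property~\ref{pty:upper} is the natural place to look for an improvement.

\end{document}
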